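# Deadlock-freedom for Asynchronous Cyclic Process Networks, Without Retyping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the deadlock-freedom theorem for APCP, Van den Heuvel and Pérez's session-typed calculus of asynchronous, recursive, cyclically connected processes. The existing proof unfolds a process, retypes it, and analyzes a normal form. Ours follows one name through the given typing derivation, jumping from recursive calls back to their definitions. It consists of one lemma and a case distinction, and needs neither subject congruence nor a notion of liveness.

## 1 Introduction

Processes connected in a cycle can end up waiting for one another, even when every channel is used according to its protocol. Type systems exclude such deadlocks by ranking communications with *priorities* [Kob06, Pad14, DG18]. APCP (Asynchronous Priority-based Classical Processes) applies this method to asynchronous sessions with recursion [HP21, HP24].

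APCP is central to Van den Heuvel's dissertation [Heu24]. Its main theorem, in Chapter 3, says that a process typable under empty contexts is congruent to $\mathbf 0$ or can reduce. The dissertation derives its deadlock-freedom results for functional programs and for multiparty protocols from this theorem.

**The existing proof.** The underlying idea is classical: nothing can block a communication of least priority. In [Heu24], this idea is applied to an unfolded and rearranged process, which must therefore be typed anew. The proof has three layers:

1. a thirteen-rule relation between typings, and a subject congruence theorem that rebuilds derivations with lifted priorities;
2. active names, live processes, an unfolding lemma, and a progress theorem;
3. a lemma on non-live processes, proved by induction on the threads of a normal form.

**Our approach.** We choose the communication of least priority in the *original* derivation, before unfolding anything. To find its partner, we follow the opposite endpoint up the derivation. At a recursive call, we resume in the body of the definition. This search terminates, because each entry into a body removes a leading $\mu$ from the endpoint's type. Unfolding then serves only to display a redex that has already been found, so the unfolded process never needs a type.

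**Contributions.** We prove the theorem (Theorem 4.3) for the whole calculus, including delegation, forwarders, and nested recursion, without using any earlier result on APCP. Lemma 4.2 takes the place of the three layers above. The proof also covers recursive processes for which retyping and unfolding to a normal form fail (Section 4.3).

**Organization.** Section 2 gives an example, and Section 3 recalls APCP. Section 4 contains the proof. Sections 5 and 6 discuss related work and conclude.

## 2 Example: A Producer That Never Waits

In APCP, $x[a]\triangleleft\ell$ is a message on $x$ that carries a label $\ell$ and a name $a$ for the rest of the session. The process $y(c)\triangleright\{\ell:Q\}$ receives such a message, and $(\nu xy)$ connects $x$ to $y$. Consider a producer and a consumer:

$$
\begin{aligned}
\mathit{Prod}(x)&:=\mu X(x);(\nu ab)\big(x[a]\triangleleft\ell\mid X\langle b\rangle\big)\\
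\mathit{Cons}(y)&:=\mu X(y);\,y(c)\triangleright\{\ell:X\langle c\rangle\}\\
\mathit{Sys}&:=(\nu xy)\big(\mathit{Prod}(x)\mid \mathit{Cons}(y)\big).
\end{aligned}
$$

The producer's recursive call runs in parallel with its message. However often we unfold, an unguarded copy of $\mathit{Prod}$ remains, so we never reach a composition of prefixes alone. Yet the first synchronization is visible in the program text: $x$ and $y$ lead, each through one definition, to matching prefixes. Our proof finds such a pair in general.

## 3 APCP: A Summary

The definitions in this section are those of [Heu24, Chapter 3].

### 3.1 The Process Language

**Syntax.** Processes are given by

$$
\begin{aligned}
P,Q::={}& x[a,b]\ \ \big|\ \ x(y,z);P\ \ \big|\ \ x[b]\triangleleft j\ \ \big|\ \ x(z)\triangleright\{i:P_i\}_{i\in I}\ \ \big|\ \ [x\leftrightarrow y]\\
\big|\ \ &\mathbf 0\ \ \big|\ \ (P\mid Q)\ \ \big|\ \ (\nu xy)P\ \ \big|\ \ \mu X(\tilde z);P\ \ \big|\ \ X\langle\tilde z\rangle .
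\end{aligned}
$$

The first four forms (send, receive, selection, branch) are *prefixes* with *subject* $x$. Receives and branches are *inputs*. The fifth form is a *forwarder*. We call prefixes and forwarders *atoms*. A forwarder is *dependent* if a single restriction binds both its names, and *independent* otherwise.

Inputs bind their parenthesized names, and $(\nu xy)$ binds $x$ and $y$. A *definition* $D=\mu X(\tilde z);P$ binds $X$, while its parameters $\tilde z$ are free. We write $Q\{D/X\}$ for $Q$ with every *call* $X\langle\tilde y\rangle$ replaced by $D\{\tilde y/\tilde z\}$. We work up to $\alpha$-equivalence and keep bound names and variables fresh.

**Semantics.** Structural congruence $\equiv$ is the least congruence that makes parallel composition associative and commutative with unit $\mathbf 0$, and satisfies

$$
\begin{gathered}
(\nu xy)P\equiv(\nu yx)P\qquad (\nu xy)(\nu zw)P\equiv(\nu zw)(\nu xy)P\qquad(\nu xy)\mathbf 0\equiv\mathbf 0\\
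P\mid(\nu xy)Q\equiv(\nu xy)(P\mid Q)\quad\text{if }x,y\notin\mathrm{fn}(P)\\
[x\leftrightarrow y]\equiv[y\leftrightarrow x]\qquad(\nu xy)[x\leftrightarrow y]\equiv\mathbf 0\qquad \mu X(\tilde z);P\equiv P\{(\mu X(\tilde z);P)/X\}.
\end{gathered}
$$

Reduction is generated by the following axioms, closed under $\equiv$, restriction, and parallel composition:

$$
\begin{aligned}
(\nu xy)(x[a,b]\mid y(v,w);Q)&\longrightarrow Q\{a/v,b/w\}\\
(\nu xy)(x[b]\triangleleft j\mid y(w)\triangleright\{i:Q_i\}_{i\in I})&\longrightarrow Q_j\{b/w\}&&(j\in I)\\
(\nu xy)([x\leftrightarrow w]\mid Q)&\longrightarrow Q\{w/y\}&&(w\ne x,y).
\end{aligned}
$$

**Contractiveness.** Recursion is assumed contractive, in the sense used in the dissertation's proof of the theorem (see Remark 4.4):

> **(C)** Each call lies in the continuation of an input, or has an argument that a restriction connects to a parallel send, selection, or forwarder.

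### 3.2 The Type System

Session types carry priorities $o\in\mathbb N$:

$$A,B::=A\otimes^oB\ \ \big|\ \ A\mathbin{⅋}^oB\ \ \big|\ \ {\oplus}^o\{i:A_i\}_{i\in I}\ \ \big|\ \ \&^o\{i:A_i\}_{i\in I}\ \ \big|\ \ \bullet\ \ \big|\ \ \mu X.A\ \ \big|\ \ X.$$

Types are tail-recursive and contractive, and a recursive type is distinct from its unfolding. We use the following operations.

- The dual $\overline A$ exchanges $\otimes$ with $⅋$ and $\oplus$ with $\&$ throughout $A$, and changes nothing else.
- The priority $\mathrm{pr}(A)$ is the annotation on the outermost connective, with $\mathrm{pr}(\mu X.A)=\mathrm{pr}(A)$ and $\mathrm{pr}(\bullet)=\mathrm{pr}(X)=\omega$. Here $\omega$ exceeds every natural number.
- The lift ${\uparrow}^tA$ adds $t\in\mathbb N$ to every annotation, and $\mathrm{unfold}^t(\mu X.A):=A\{(\mu X.{\uparrow}^tA)/X\}$.

In a judgment $\Omega\vdash P::\Gamma$, the context $\Gamma$ assigns types to distinct names, and $\Omega$ assigns tuples of types to recursion variables. We write $\mathrm{pr}(\Gamma)$ for the least priority in $\Gamma$, which is $\omega$ if $\Gamma$ is empty. The typing rules are:

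$$
\frac{o<\mathrm{pr}(A),\mathrm{pr}(B)}{\Omega\vdash x[a,b]::x{:}A\otimes^oB,\,a{:}\overline A,\,b{:}\overline B}\ \textsf{send}
\qquad
\frac{\Omega\vdash P::\Gamma,y{:}A,z{:}B\quad o<\mathrm{pr}(\Gamma)}{\Omega\vdash x(y,z);P::\Gamma,x{:}A\mathbin{⅋}^oB}\ \textsf{recv}
$$

$$
\frac{j\in I\quad o<\mathrm{pr}(A_j)}{\Omega\vdash x[b]\triangleleft j::x{:}{\oplus}^o\{i:A_i\}_{i\in I},\,b{:}\overline{A_j}}\ \textsf{sel}
\qquad
\frac{\forall i\in I.\ \Omega\vdash P_i::\Gamma,z{:}A_i\quad o<\mathrm{pr}(\Gamma)}{\Omega\vdash x(z)\triangleright\{i:P_i\}_{i\in I}::\Gamma,x{:}\&^o\{i:A_i\}_{i\in I}}\ \textsf{bra}
$$

$$
\frac{}{\Omega\vdash[x\leftrightarrow y]::x{:}\overline A,y{:}A}\ \textsf{fwd}
\qquad
\frac{}{\Omega\vdash\mathbf 0::\emptyset}\ \textsf{inact}
\qquad
\frac{\Omega\vdash P::\Gamma}{\Omega\vdash P::\Gamma,x{:}\bullet}\ \textsf{end}
$$

$$
\frac{\Omega\vdash P::\Gamma\quad\Omega\vdash Q::\Delta}{\Omega\vdash P\mid Q::\Gamma,\Delta}\ \textsf{par}
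\qquad
\frac{\Omega\vdash P::\Gamma,x{:}A,y{:}\overline A}{\Omega\vdash(\nu xy)P::\Gamma}\ \textsf{res}
$$

$$
\frac{\Omega,X{:}\tilde A\vdash P::(z_i{:}\mathrm{unfold}^t(\mu X.A_i))_i}{\Omega\vdash\mu X(\tilde z);P::(z_i{:}\mu X.A_i)_i}\ \textsf{rec}
\qquad
\frac{s\in\mathbb N}{\Omega,X{:}\tilde A\vdash X\langle\tilde y\rangle::(y_i{:}\mu X.{\uparrow}^sA_i)_i}\ \textsf{var}
$$

In Rule $\textsf{rec}$, the number $t$ must exceed every annotation in $\tilde A$.

## 4 Deadlock-freedom

Throughout Sections 4.1 and 4.2, we fix a derivation of $\emptyset\vdash P::\emptyset$. It is the only derivation that the proof uses.

### 4.1 Reading the Derivation

The *surface* of the derivation consists of the judgments reachable from the root without entering a premise of $\textsf{recv}$ or $\textsf{bra}$. In particular, the surface extends through $\textsf{rec}$. The *priority of a prefix* is that of its subject's type.

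**Heads and depths.** A type $A$ of finite priority consists of some number $d(A)$ of leading $\mu$'s followed by a connective. We call $d(A)$ its *depth*. Its *head* $h(A)$ is that connective, with its label set but without its priority. A send *matches* $\otimes$, a receive matches $⅋$, a selection of a label in $I$ matches $\oplus_I$, and a branch over $I$ matches $\&_I$. Two facts are immediate from Section 3.2.

> **(T1)** Unfolding a type preserves its priority. When that priority is finite, unfolding preserves the head and lowers the depth by one.
>
> **(T2)** In the conclusion of a rule for a prefix, the prefix matches the head of its subject's type, and every other name has strictly greater priority.

**Unfolding processes.** We say that $S$ is *at the top* of $R$ if $S$ occurs in $R$ under restrictions and parallel compositions only. Let $U(R)$ be the result of unfolding once each definition at the top of $R$. Then $R\equiv U(R)$, and

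$$\text{if } S \text{ is at the top of } R,\text{ then } U(S) \text{ is at the top of } U(R).\tag{1}$$

In particular, an atom at the top stays there.

For a subterm $R$ of $P$, let $R^\circ$ be obtained by substituting the enclosing definitions for the free recursion variables of $R$, innermost first. This operation commutes with parallel composition and restriction, and it changes an atom only in its continuations. For a definition $D=\mu X(\tilde z);S$ in $P$ and a call to it, we have

$$U(D^\circ)=S^\circ\qquad\text{and}\qquad U(X\langle\tilde y\rangle^\circ)=S^\circ\{\tilde y/\tilde z\}.\tag{2}$$

Apply (1) and (2) along a path that leads upward in the surface from a judgment for $R$ to a judgment for $S$. This gives:

$$S^\circ\text{ is at the top of }U^n(R^\circ),\text{ where } n \text{ counts the uses of }\textsf{rec}\text{ on the path.}\tag{3}$$

**Linearity.** The free names of a typed process belong to its context. Hence $P$ is *linear*, in the following untyped sense:

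- parallel components share no free name;
- no forwarder, call, or parameter list repeats a name;
- the free names of each definition's body are among its parameters.

Replacing a call by a copy of its definition preserves linearity, since the copy is injectively renamed and has the same free names as the call. So does replacing a definition by its body, which adds no free names. Thus every $U^n(R^\circ)$ is linear.

### 4.2 The Proof

**Definition 4.1 (Offer).** A process $R$ *offers* head $h$ on $y$ if some $U^n(R)$ has at its top, with $y$ free, either a forwarder on $y$ or a prefix with subject $y$ that matches $h$.

**Lemma 4.2 (Tracing).** *Let $m\in\mathbb N$, and suppose every surface prefix has priority at least $m$. If $\Omega\vdash R::\Gamma,y{:}B$ is on the surface and $\mathrm{pr}(B)\le m$, then $R^\circ$ offers $h(B)$ on $y$.*

*Proof.* By lexicographic induction on $d(B)$ and the height of the judgment's derivation. We distinguish cases on the last rule, which cannot be $\textsf{inact}$.

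- **Rule $\textsf{fwd}$.** Then $R^\circ$ is a forwarder on $y$.

- **A prefix rule.** The subject has priority at least $m$, so by (T2) all other names have priority above $m$. Hence $y$ is the subject, and $R^\circ$ matches $h(B)$.

- **Rules $\textsf{par}$, $\textsf{res}$, $\textsf{end}$.** Since $B\neq\bullet$, the assignment $y{:}B$ occurs in a premise, say for $S$. By induction, $S^\circ$ offers $h(B)$ on $y$. As $S^\circ$ is at the top of $R^\circ$, so does $R^\circ$, by (1).

- **Rules $\textsf{rec}$, $\textsf{var}$.** Here $R$ is a definition $\mu X(\tilde z);S$ or a call to one. The root has an empty recursive context, so in both cases the application of $\textsf{rec}$ for $X$ lies on the path from the root. Its premise is therefore on the surface.

  Let $y$ be the $i$-th name of $R$. Then $B=\mu X.{\uparrow}^sA_i$, with $s=0$ in the case of $\textsf{rec}$. The premise gives $z_i$ the type $\mathrm{unfold}^t(\mu X.A_i)$. By (T1), this type has head $h(B)$, priority $\mathrm{pr}(B)-s\le m$, and depth $d(B)-1$. By induction, $S^\circ$ offers $h(B)$ on $z_i$. By (2), $R^\circ$ offers it on $y$. ∎

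**Theorem 4.3 (Deadlock-freedom).** *If $\emptyset\vdash P::\emptyset$, then $P\equiv\mathbf 0$ or there is a process $Q$ with $P\longrightarrow Q$.*

*Proof.* By (3) and $P^\circ=P$, the process $P$ reduces as soon as $(\nu xy)R^\circ$ reduces for some restriction $(\nu xy)R$ on the surface. There are three cases.

**Case 1: $P$ contains a prefix.** An outermost prefix is on the surface, so we can choose a surface prefix $\alpha$ of least priority $m$. Follow its subject $x$ towards the root. By (T1), the type of $x$ keeps its head and priority along the way. The root context is empty and the path crosses no input, so $x$ is discharged by $\textsf{res}$. Up to symmetry, the premise of that rule is
$$\Omega\vdash R::\Gamma,x{:}A,y{:}\overline A,$$
where $\alpha$ matches $h(A)$ and $\mathrm{pr}(\overline A)=\mathrm{pr}(A)=m$.

By Lemma 4.2, $R^\circ$ offers $h(\overline A)$ on $y$, through some atom $\beta$. By (1) and (3), both $\alpha^\circ$ and $\beta$ are at the top of $U^n(R^\circ)$ for large $n$. They are different atoms, because $\alpha^\circ$ is a prefix whose subject is not $y$. By linearity, $x$ occurs only in $\alpha^\circ$ and $y$ only in $\beta$. Moving restrictions therefore gives, for some $T$,
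$$(\nu xy)R^\circ\equiv(\nu\tilde u\tilde v)\big((\nu xy)(\alpha^\circ\mid\beta)\mid T\big).$$
If $\beta$ is a prefix, then $\alpha^\circ$ and $\beta$ match dual heads, so they synchronize. Otherwise $\beta$ forwards $y$ to a name other than $x$ and $y$, and the forwarder axiom applies.

**Case 2: $P$ contains no prefix, but has an independent forwarder $[x\leftrightarrow w]$.** The surface is now the whole derivation. Let $(\nu xy)R$ be the restriction that binds $x$, so that $w\ne x,y$. By (3), for some $T$,
$$(\nu xy)R^\circ\equiv(\nu\tilde u\tilde v)(\nu xy)([x\leftrightarrow w]\mid T),$$
and this process reduces.

**Case 3: $P$ contains neither.** By linearity, a dependent forwarder is connected only to itself. Hence (C) implies that $P$ has no calls, and unfolding simply erases each $\mu X(\tilde z)$. What remains is a linear process built from $\mathbf 0$, parallel compositions, restrictions, and dependent forwarders. Moving each restriction inward yields a parallel composition of processes $\mathbf 0$, $(\nu xy)\mathbf 0$, and $(\nu xy)[x\leftrightarrow y]$. Thus $P\equiv\mathbf 0$. ∎

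**Remark 4.4 (Contractiveness).** When introducing the syntax, [Heu24] explicitly excludes only subterms $\mu X_1(\tilde z);\ldots;\mu X_n(\tilde z);X_1\langle\tilde z\rangle$. Its proof of deadlock-freedom takes contractiveness to mean (C), as we do. Some such reading is necessary. The process $\mu X();(X\langle\rangle\mid X\langle\rangle)$ is typable and has nothing to synchronize. It is also not congruent to $\mathbf 0$, since every axiom of $\equiv$ preserves the presence of a call.

We use (C) only in Case 3. Even without (C), a process typable under empty contexts reduces whenever it contains a prefix or an independent forwarder.

### 4.3 The Example, Revisited

The process $\mathit{Sys}$ of Section 2 is typable under empty contexts: give $x$ the type $\mu X.{\oplus}^0\{\ell:X\}$, give $y$ its dual, and take $s=t=1$. The selection on $x$ has least priority. Lemma 4.2 follows $y$ through $\textsf{par}$ and $\textsf{rec}$ to the branch, and the redex appears in $U(\mathit{Sys})$. The producer's unguarded call is never visited.

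Now unfold the producer alone:

$$\mathit{Sys}\equiv(\nu xy)\Big((\nu ab)\big(x[a]\triangleleft\ell\mid\mathit{Prod}(b)\big)\mid\mathit{Cons}(y)\Big).$$

The right-hand side is not typable under any context. Rule $\textsf{sel}$ forces the type of $x$ to begin with $\oplus$, Rule $\textsf{rec}$ forces the type of $y$ to begin with $\mu$, and such types are never dual. Hence subject congruence, as stated in [Heu24], fails for this process. Theorem 4.3 shows that the deadlock-freedom theorem holds regardless.

## 5 Related Work

**Proofs for APCP.** The calculus and the theorem are due to Van den Heuvel and Pérez [HP21, Heu24, HP24]. Our comparisons refer to the text of [Heu24], and our Case 3 follows the last step of the proof given there. The earlier paper [HP21] treats a variant with equi-recursive types and commuting conversions. It also selects a least priority, and it also retypes unfolded processes by lifting. The overview [HP24b] simplifies the presentation by omitting recursion.

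**Priorities.** The least-priority argument is not ours. It belongs to the line of work of Kobayashi [Kob06] and Padovani [Pad14]. Dardha and Gay [DG18] obtain deadlock-freedom for a synchronous calculus through an analogue of cut elimination. Kokke and Dardha [KD21] prove progress for a functional language with a type-preserving structural congruence. Neither of these two systems has recursive session types. Padovani [Pad13] handles recursion through finite approximations of processes. What we add is that the argument can be run on the one finite derivation that is given.

**Following names through derivations.** Jumping from a call to its definition treats the derivation as a circular proof. The path followed in Lemma 4.2 resembles the traces used in that setting [BS11, DP19]. Counting leading $\mu$'s is a standard measure for recursive types [Pie02, Chapter 21].

## 6 Closing Remarks

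Deadlock-freedom for APCP rests on linearity, duality, and the two facts (T1) and (T2). In particular, the proof never uses the lower bound on $t$ in Rule $\textsf{rec}$, so Theorem 4.3 holds without that side condition.

Like the theorem in [Heu24], Theorem 4.3 concerns the next step of a typed process. Type preservation along reductions is a separate statement, which we neither use nor prove. Section 4.3 shows that its formulation must allow the two endpoints of a channel to be unfolded independently.
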